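\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the murmuration formula]{A short proof of the murmuration formula for elliptic curves ordered by height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin and Sutherland~\cite{SS} determined the correlation between the root number of an elliptic curve and its $L$-function coefficients at integers without small prime factors, on average over curves ordered by height. Their proof uses Voronoi summation with additive twists, and an evaluation of local factors by the Eichler--Selberg trace formula. We prove the same theorem without either tool. Sieving out small primes amounts to deleting Euler factors, so the functional equation alone reduces the problem to averaging a ratio of two Euler factors at each prime. Expanding this ratio gives the terms of their formula directly. Convergence follows from the second and fourth moments of $a_p$, which we compute by Lagrange interpolation.
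\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, with conductor $N(E)$, root number $\epsilon(E)$, and $L$-function $L(E,s)=\sum_n a_n(E)n^{-s}=\prod_pL_p(E,s)$. By the modularity theorem~\cite{BCDT}, $L(E,s)$ is entire, grows at most polynomially in vertical strips (see \cite[Lemma 5.2]{IK}), and satisfies
\begin{equation}\label{fe}
\epsilon(E)N(E)^{-s}L(E,1-s)=\gamma(s)L(E,1+s),\qquad
\gamma(s)=(2\pi)^{-2s}\frac{\Gamma(1+s)}{\Gamma(1-s)}.
\end{equation}

The curve $E$ has exactly one model $E_{A,B}\colon y^2=x^3+Ax+B$ with $A,B\in\Z$ such that $p^4\nmid A$ or $p^6\nmid B$ for each prime $p$. Its \emph{height} is $H(E)=\max(4|A|^3,27B^2)$. We write $\E_{H(E)\le X}$ for the mean over curves of height at most $X$.

Fix a smooth function $W$ of compact support in $(0,\infty)$. For $P\ge1$, the quantity to be averaged is
\[
S_P(E)=\frac{\prod_{p\le P}(1-1/p)^{-1}}{N(E)}
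\sum_{\substack{n\ge1\\ p\nmid n\text{ for }p\le P}}
W\Bigl(\frac n{N(E)}\Bigr)\epsilon(E)a_n(E).
\]
The answer involves the Bessel function $J_1$ and local factors $\ell_{p,\nu}$ and $\hat\ell_{p,\nu}$, which are recalled in Definition~\ref{local-def}. For positive integers $q,m$ with $q$ squarefree, put
\[
c(q,m)=\frac{\mu(\gcd(m,q))}{\phi\bigl(q/\gcd(m,q)\bigr)}
\prod_{p\mid q}\hat\ell_{p,2v_p(m)}\prod_{p\mid m,\ p\nmid q}\ell_{p,2v_p(m)},
\]
where $v_p$ is the $p$-adic valuation, and let
\begin{equation}\label{density}
M(u)=2\pi\sqrt u\sum_{q\text{ squarefree}}\ \sum_{m\ge1}
\frac{c(q,m)}{qm}J_1\Bigl(4\pi\frac{\sqrt u\,m}q\Bigr).
\end{equation}
The purpose of this paper is to give a short proof of the following result.

\begin{theorem}[{Sawin and Sutherland \cite[Theorem 2 and Lemma 15]{SS}}]\label{main}
The double series in \eqref{density} converges absolutely, and uniformly for $u$ bounded away from $0$. For every $W$ as above, the following limits exist and
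\[
\lim_{P\to\infty}\lim_{X\to\infty}\E_{H(E)\le X}[S_P(E)]=\int_0^\infty W(u)M(u)\,du.
\]
\end{theorem}

We never evaluate the local factors. Apart from Hasse's bound, all we need to know about their size is the next lemma, whose elementary proof ends the paper.

\begin{lemma}\label{small}
As $p\to\infty$, we have $\ell_{p,2}=O(1)$, $\hat\ell_{p,2}=O(1)$, and $\ell_{p,4}=O(p)$.
\end{lemma}

The closed formulas for the local factors in \cite[Lemmas 3 and 4]{SS} remain the way to compute $M$ numerically. They are not part of Theorem~\ref{main}, and we neither use nor reprove them.

\subsection{History and prior work}

Murmurations were discovered in elliptic curve data by He, Lee, Oliver, and Pozdnyakov~\cite{HLOP}, and Zubrilina~\cite{Zubrilina} established them for modular forms. Sawin and Sutherland proved Theorem~\ref{main} as evidence for their conjecture that $M$ also governs the sum over primes, which we do not address. Kumar~\cite{Kumar} has since refined their argument in the unsieved case $P=1$ to allow weights of shrinking support.

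The only earlier proof of Theorem~\ref{main} that we know is the original one. It imposes the condition $p\nmid n$ differently for each reduction type, using additive characters at good primes and inclusion-exclusion at multiplicative primes. It then applies twisted Voronoi summation, evaluates Ramanujan sums, and transfers contributions between the terms $(n,q)$ and $(np^2,qp)$ to arrive at $\hat\ell_{p,\nu}$. Convergence is deduced from the closed formulas for the local factors and the bound on Hecke eigenvalues of cusp forms of level one. Those formulas rest on the trace formula and the count of elliptic curves over $\F_p$ by class numbers, with separate analyses at $2$ and $3$.

We remove these steps but keep the outline of \cite{SS}: dualize the sum for each curve so that the root number disappears, average by counting in congruence classes, and majorize the resulting series by an Euler product using $J_1(x)\ll x^{-1/2}$. Lemmas~\ref{independence} and~\ref{convergence} below are the counterparts of \cite[Lemmas 13 and 15]{SS}.

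The description of murmurations as inverse Mellin transforms of a gamma quotient times an Euler product is due to Cowan~\cite{Cowan1,Cowan2}. His result for elliptic curves is conditional on, among other things, a ratios conjecture of David, Huynh, and Parks~\cite{DHP}, which is built from averages of ratios of Euler factors. Sawin and Sutherland anticipated that this approach would lead to their density \cite[\S1.1]{SS}. Our observation is that in the sieved problem these ratios arise from an exact identity for each curve, and that their Laurent coefficients are the integrands defining $\ell_{p,\nu}$ and $\hat\ell_{p,\nu}$.

Cancelling odd terms by a quadratic twist is standard, and is done in both \cite{DHP} and \cite{SS}. The moments behind Lemma~\ref{small} are special cases of formulas that Birch~\cite{Birch} derived from the trace formula. See \cite{HM} for elementary proofs of related identities. We claim no novelty for that computation.

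\subsection{Definitions of the local factors}

For an elliptic curve over $\Q_p$, let $p+1-a_p$ be the number of $\F_p$-points, singular or not, on the reduction of a minimal Weierstrass equation. Thus $a_p=\pm1$ for multiplicative reduction and $a_p=0$ for additive reduction. Let $\chi_p$ be $1$ for good reduction and $0$ otherwise. Then $L_p(E,s)=1/Q_p(p^{-s})$, where
\[
Q_p(T)=1-a_pT+\chi_p\,pT^2,\qquad \frac1{Q_p(T)}=\sum_{\nu\ge0}a_{p^\nu}T^\nu .
\]
By Hasse's theorem, the inverse roots of $Q_p$ have absolute value at most $\sqrt p$, so $|a_{p^\nu}|\le(\nu+1)p^{\nu/2}$.

Let $\Omega_p$ be the set of $(A,B)\in\Z_p^2\setminus(p^4\Z_p\times p^6\Z_p)$ with $4A^3+27B^2\ne0$. Its Haar measure is $1-p^{-10}$. We write $\E_p$ for the mean over $\Omega_p$ of a function of $E_{A,B}$. The following restates \cite[Definitions 5 and 6]{SS}.

\begin{definition}\label{local-def}
For $\nu\ge0$, set $\ell_{p,\nu}=\E_p[a_{p^\nu}]$ and $\hat\ell_{p,\nu}=\E_p[h_\nu]$, where $h_\nu$ is given by the table
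\[
\begin{array}{lcccc}
\toprule
\text{reduction}&h_0&h_1&h_2&h_\nu\ (\nu>2)\\
\midrule
\text{good}&1&a_p&a_{p^2}&a_{p^\nu}\\[3pt]
\text{multiplicative}&0&\frac p{p-1}a_p&-pa_{p^2}&-pa_{p^\nu}\\[3pt]
\text{additive}&0&0&-\frac{p^2}{p-1}&0\\
\bottomrule
\end{array}
\]
\end{definition}

Hasse's bound and the table give
\begin{equation}\label{trivial}
|\ell_{p,2v}|,\ |\hat\ell_{p,2v}|\le(2v+1)p^v\qquad(v\ge0).
\end{equation}
By its definition, $c(q,m)=\prod_pc(p^{v_p(q)},p^{v_p(m)})$, with $c(1,1)=\ell_{p,0}=1$ and, for $v\ge1$,
\begin{equation}\label{c-local}
c(1,p^v)=\ell_{p,2v},\qquad c(p,1)=\frac{\hat\ell_{p,0}}{p-1},\qquad c(p,p^v)=-\hat\ell_{p,2v}.
\end{equation}

\subsection{Strategy of the proof}

The coefficients that survive the sieve have Dirichlet series $L(E,s)/\prod_{p\le P}L_p(E,s)$. We express $S_P(E)$ as a Mellin integral of this series and apply \eqref{fe}. The root number and conductor cancel. What is left of $E$ is an absolutely convergent Euler product, with factor $L_p(E,1+s)$ for $p>P$ and
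\[
R_p(E,s)=\frac p{p-1}\cdot\frac{L_p(E,1+s)}{L_p(E,1-s)}
=\frac p{p-1}\cdot\frac{Q_p(p^{s-1})}{Q_p(p^{-s-1})}
\]
for $p\le P$. Different primes become independent as $X\to\infty$, so the product can be averaged one factor at a time. Multiplying out gives a sum of terms $c(q,m)m^{-2}(m/q)^{-2s}$, and each of these integrates to the corresponding term of \eqref{density}.

\subsection{Additional results}

Along the way we evaluate the inner limit for each $P$. This formula also occurs in the proof in \cite{SS}, and its case $P=1$ corresponds to \cite[Proposition 7]{SS}. Write $\Pi_P=\prod_{p\le P}p$.

\begin{proposition}\label{fixed}
For every $P\ge1$,
\[
\lim_{X\to\infty}\E_{H(E)\le X}[S_P(E)]
=\sum_{q\mid\Pi_P}\sum_{m\ge1}\frac{c(q,m)}{qm}
\int_0^\infty W(u)\,2\pi\sqrt u\,J_1\Bigl(4\pi\frac{\sqrt u\,m}q\Bigr)du.
\]
\end{proposition}

We will see that this differs from its limit in $P$ by $O_W(P^{-1/2})$. The proof also describes $M$ without reference to Definition~\ref{local-def}. Put
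\[
w(s)=\int_0^\infty W(u)u^{-s}\,du,
\]
and let $\int_{(\sigma)}$ denote the integral upward along the line $\re s=\sigma$.

\begin{proposition}\label{euler}
We have
\[
\int_0^\infty W(u)M(u)\,du=\frac1{2\pi i}\int_{(-1/4)}w(s)\gamma(s)\prod_p\E_p[R_p(E,s)]\,ds,
\]
where the product and the integral converge absolutely.
\end{proposition}

\section{Proofs}

Three lemmas prepare for Proposition~\ref{fixed}: one at the infinite place, one on independence, and one at a single prime. We then let $P\to\infty$, and finally prove Lemma~\ref{small}.

The function $w$ is entire. By integration by parts, it decays faster than any power of $|s|$ in vertical strips. Mellin inversion gives $W(u)=\frac1{2\pi i}\int_{(\sigma)}w(s)u^{s-1}ds$ for every $\sigma$. By Stirling's formula, $\gamma(\sigma+it)\ll(1+|t|)^{2\sigma}$, locally uniformly in $\sigma>-1$. Hence $w\gamma$ is holomorphic and rapidly decreasing in every closed vertical strip within $\re s>-1$.

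\begin{lemma}\label{bessel}
For $y>0$ and $\sigma>-1$,
\[
\frac1{2\pi i}\int_{(\sigma)}w(s)\gamma(s)y^{-2s}\,ds
=y\int_0^\infty W(u)\,2\pi\sqrt u\,J_1(4\pi\sqrt u\,y)\,du.
\]
\end{lemma}

\begin{proof}
By Cauchy's theorem we may take $\sigma=-3/4$, where $\gamma$ is absolutely integrable. Insert the definition of $w$, exchange the integrals, and apply the Mellin--Barnes formula \cite[10.9.22]{DLMF}
\[
xJ_1(2x)=\frac1{2\pi i}\int_{(-3/4)}\frac{\Gamma(1+s)}{\Gamma(1-s)}x^{-2s}\,ds\qquad(x>0)
\]
with $x=2\pi\sqrt u\,y$.
\end{proof}

\begin{lemma}\label{independence}
For each prime $p$, let $f_p(E)\in\mathbb C$ depend only on $a_p$ and $\chi_p$. If $\sum_p\max_E|f_p(E)-1|<\infty$, then
\[
\lim_{X\to\infty}\E_{H(E)\le X}\Bigl[\prod_pf_p(E)\Bigr]=\prod_p\E_p[f_p].
\]
\end{lemma}

\begin{proof}
We first check that $(a_p,\chi_p)$ is locally constant on $\Omega_p$. A Weierstrass equation over $\Z_p$ fails to be minimal exactly when some substitution $(x,y)\mapsto(p^2x+r_1,\,p^3y+p^2r_2x+r_3)$ with $r_i\in\Z_p$ makes it divisible by $p^6$ (see \cite[\S VII.1]{Silverman}). So minimality depends only on the equation modulo $p^6$. A change of variables that takes $E_{A,B}$ to a minimal equation therefore does the same for all nearby pairs, and gives the same reduction.

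Define $g_p$ on $\Z_p^2$ to be $f_p(E_{A,B})$ on $\Omega_p$ and $0$ elsewhere. It is bounded, and locally constant off the closed null set $4A^3+27B^2=0$. Let $\mathcal B_X$ be the set of integer pairs $(A,B)\ne(0,0)$ with $|A|\le\alpha=(X/4)^{1/3}$ and $|B|\le\beta=(X/27)^{1/2}$. Then
\[
\sum_{H(E)\le X}\ \prod_pf_p(E)=\sum_{(A,B)\in\mathcal B_X}\ \prod_pg_p(A,B).
\]

Fix $Y\ge2$. As $X\to\infty$, the set $\mathcal B_X$ equidistributes modulo every integer, and hence in $\prod_{p\le Y}\Z_p^2$. So the mean of $\prod_{p\le Y}g_p$ over $\mathcal B_X$ tends to $\prod_{p\le Y}(1-p^{-10})\E_p[f_p]$.

By hypothesis, the products $\prod_{p\le Y}g_p$ are uniformly bounded. They differ from $\prod_pg_p$ by $O\bigl(\sum_{p>Y}\max|f_p-1|\bigr)$, except at pairs with $p^4\mid A$ and $p^6\mid B$ for some $p>Y$. For $X\ge27$, the number of such pairs in $\mathcal B_X$ is at most
\[
\sum_{p>Y}\bigl((2\alpha p^{-4}+1)(2\beta p^{-6}+1)-1\bigr)\ll Y^{-3}|\mathcal B_X|.
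\]
Letting $X\to\infty$ and then $Y\to\infty$, we find that the mean of $\prod_pg_p$ over $\mathcal B_X$ tends to $\zeta(10)^{-1}\prod_p\E_p[f_p]$. Now divide by the same statement with every $f_p$ equal to $1$.
\end{proof}

The next lemma accounts for the table in Definition~\ref{local-def}.

\begin{lemma}\label{local}
For every prime $p$ and $\re s>-1/2$,
\begin{align*}
\E_p[L_p(E,1+s)]&=\sum_{v\ge0}c(1,p^v)\,p^{-2v(1+s)},\\
\E_p[R_p(E,s)]&=\sum_{v\ge0}\bigl(c(1,p^v)+p^{2s}c(p,p^v)\bigr)p^{-2v(1+s)}.
\end{align*}
\end{lemma}

\begin{proof}
Put $T=p^{-1-s}$. Since $|T|<p^{-1/2}$, the series below converge absolutely and uniformly in $E$. From $pQ_p(p^{s-1})=(p-1)+p^{2s}(\chi_p-pa_pT+p^2T^2)$ we get
\begin{equation}\label{split}
R_p(E,s)=\frac1{Q_p(T)}+p^{2s}G(T),\qquad
G(T)=\frac{\chi_p-pa_pT+p^2T^2}{(p-1)Q_p(T)}.
\end{equation}
For good, multiplicative, and additive reduction respectively, $G(T)$ equals
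\[
\frac p{p-1}-\frac1{Q_p(T)},\qquad
-\frac{pa_pT}{p-1}+\frac{pT^2}{1-a_pT},\qquad
\frac{p^2T^2}{p-1},
\]
where we used $a_p^2=1$ in the second case. Comparing with the three rows of the table, we have in every case
\[
G(T)=\frac{h_0}{p-1}-\sum_{\nu\ge1}h_\nu T^\nu .
\]
Therefore
\begin{equation}\label{means}
\E_p\Bigl[\frac1{Q_p(T)}\Bigr]=\sum_{\nu\ge0}\ell_{p,\nu}T^\nu,\qquad
\E_p[G(T)]=\frac{\hat\ell_{p,0}}{p-1}-\sum_{\nu\ge1}\hat\ell_{p,\nu}T^\nu .
\end{equation}

Choose $d\in\Z_p^\times$ such that $\Q_p(\sqrt d)$ is the unramified quadratic extension of $\Q_p$; for $p=2$, take $d=5$. The map $(A,B)\mapsto(d^2A,d^3B)$ is a measure-preserving bijection of $\Omega_p$. It twists $E_{A,B}$ by the unramified quadratic character, which preserves the reduction type and negates $a_p$. Its effect on $Q_p(T)$ and $G(T)$ is thus to replace $T$ by $-T$, so both series in \eqref{means} are even in $T$. The lemma now follows from \eqref{c-local}, \eqref{split}, and \eqref{means}.
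\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixed}]
On the line $\re s=-1$ we have the absolutely convergent expansion
\[
\sum_{\gcd(n,\Pi_P)=1}a_n(E)n^{s-1}=L(E,1-s)\prod_{p\le P}Q_p(p^{s-1}).
\]
So Mellin inversion gives
\[
S_P(E)=\frac1{2\pi i}\int_{(-1)}w(s)\,\epsilon(E)N(E)^{-s}L(E,1-s)
\prod_{p\le P}\frac{p\,Q_p(p^{s-1})}{p-1}\,ds.
\]
For each fixed $E$, the integrand is entire and rapidly decreasing in vertical strips. Moving the line to $\re s=1$ and applying \eqref{fe}, we obtain
\[
S_P(E)=\frac1{2\pi i}\int_{(1)}w(s)\gamma(s)\prod_{p\le P}R_p(E,s)\prod_{p>P}L_p(E,1+s)\,ds.
\]

On this line, Hasse's bound gives $R_p(E,s)=O_p(1)$ and $L_p(E,1+s)=1+O(p^{-3/2})$, uniformly in $E$ and $s$. The product over all primes is therefore bounded in terms of $P$ alone, and Lemma~\ref{independence} applies to it for each $s$. By dominated convergence,
\[
\lim_{X\to\infty}\E_{H(E)\le X}[S_P(E)]=\frac1{2\pi i}\int_{(1)}w(s)\gamma(s)D_P(s)\,ds,
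\]
where
\[
D_P(s)=\prod_{p\le P}\E_p[R_p(E,s)]\prod_{p>P}\E_p[L_p(E,1+s)].
\]
Lemma~\ref{local} and the multiplicativity of $c$ give
\[
D_P(s)=\sum_{q\mid\Pi_P}\sum_{m\ge1}\frac{c(q,m)}{m^2}\Bigl(\frac mq\Bigr)^{-2s},
\]
and this converges absolutely on $\re s=1$ by \eqref{trivial}. Integrating term by term, using Lemma~\ref{bessel} with $y=m/q$, proves the proposition.
\end{proof}

To pass to the limit in $P$ we need one estimate.

\begin{lemma}\label{convergence}
The sum
\[
\sum_{q\text{ \rm squarefree}}\ \sum_{m\ge1}|c(q,m)|\,q^{-1/2}m^{-3/2}
\]
is finite, and the terms with $q\nmid\Pi_P$ contribute $O(P^{-1/2})$.
\end{lemma}

\begin{proof}
By \eqref{c-local}, the sum equals $\prod_p(U_p+V_p)$, where
\[
U_p=1+\sum_{v\ge1}\frac{|\ell_{p,2v}|}{p^{3v/2}},\qquad
V_p=\frac{\hat\ell_{p,0}}{p^{1/2}(p-1)}+\sum_{v\ge1}\frac{|\hat\ell_{p,2v}|}{p^{(3v+1)/2}}.
\]
By \eqref{trivial}, the terms of $U_p$ with $v\ge3$, the first term of $V_p$, and the terms of $V_p$ with $v\ge2$ add up to $O(p^{-3/2})$. Apart from the constant $1$, what remains is
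\[
|\ell_{p,2}|\,p^{-3/2}+|\ell_{p,4}|\,p^{-3}+|\hat\ell_{p,2}|\,p^{-2},
\]
which is $O(p^{-3/2})$ by Lemma~\ref{small}. Thus $U_p=1+O(p^{-3/2})$ and $V_p=O(p^{-3/2})$, and the product converges. The terms with $q$ divisible by a given prime $p$ contribute $O(V_p)$, and $\sum_{p>P}V_p\ll P^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $J_1(x)\ll x^{-1/2}$ for all $x>0$ \cite[\S10.7]{DLMF}, so
\[
\frac{c(q,m)}{qm}J_1\Bigl(4\pi\frac{\sqrt u\,m}q\Bigr)\ll u^{-1/4}\,|c(q,m)|\,q^{-1/2}m^{-3/2}.
\]
By Lemma~\ref{convergence}, the double series in \eqref{density} converges as claimed, and $\int WM$ can be computed term by term. The terms with $q\mid\Pi_P$ sum to the limit in Proposition~\ref{fixed}. The others sum to $O_W(P^{-1/2})$, which tends to $0$ as $P\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{euler}]
On $\re s=-1/4$, Lemmas~\ref{local} and~\ref{convergence} give
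\[
\prod_p\E_p[R_p(E,s)]=\sum_{q\text{ squarefree}}\ \sum_{m\ge1}\frac{c(q,m)}{m^2}\Bigl(\frac mq\Bigr)^{-2s},
\]
with absolute and uniform convergence. Apply Lemma~\ref{bessel} to each term.
\end{proof}

Only Lemma~\ref{small} is left. Its proof is independent of the rest of this section.

\begin{proof}[Proof of Lemma~\ref{small}]
Let $p\ge5$, and let $\psi$ be the Legendre symbol modulo $p$. For a monic cubic $F\in\F_p[x]$, put $a(F)=-\sum_{x\in\F_p}\psi(F(x))$, and write $\E_F$ for the mean over all $p^3$ such cubics.

For $(A,B)\in\Omega_p$ the equation $E_{A,B}$ is minimal, so $a_p=a(x^3+Ax+B)$. The right side vanishes on the excluded set $p^4\Z_p\times p^6\Z_p$. Moreover, translating $x$ preserves $a(F)$, and each $F$ has exactly one translate with no quadratic term. Hence
\[
\E_p[a_p^k]=(1-p^{-10})^{-1}\,\E_F[a(F)^k]\qquad(k\ge1).
\]

The values of a random $F$ at any three distinct points are independent and uniform. So a product $\psi(F(x_1))\cdots\psi(F(x_k))$ involving at most three distinct points has mean zero unless each point occurs an even number of times. With $\theta=1-1/p$, this gives $\E_F[a(F)^2]=p\theta$ and
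\[
\E_F[a(F)^4]=p\theta+3p(p-1)\theta^2
+\sum_{x_1,\dots,x_4\text{ distinct}}\E_F\bigl[\psi\bigl(F(x_1)\cdots F(x_4)\bigr)\bigr].
\]

Given distinct $x_1,\dots,x_4$, put $y_i=F(x_i)/\prod_{j\ne i}(x_i-x_j)$. By Lagrange interpolation, $F\mapsto(y_1,\dots,y_4)$ is a bijection from the monic cubics to the hyperplane $y_1+\dots+y_4=1$. The product of the four denominators is the square $\prod_{i<j}(x_i-x_j)^2$. So each term of the last sum equals
\[
\frac1{p^3}\sum_{y_1+\dots+y_4=1}\psi(y_1y_2y_3y_4)
=\frac1{p^4}\sum_{r\in\F_p}e^{-2\pi ir/p}\Bigl(\sum_{y\in\F_p}\psi(y)e^{2\pi iry/p}\Bigr)^4
=-\frac1{p^2},
\]
because the inner Gauss sum vanishes for $r=0$ and has square $\pm p$ otherwise. There are $p^4+O(p^3)$ such terms, and therefore
\[
\E_p[a_p^2]=p+O(1),\qquad \E_p[a_p^4]=2p^2+O(p).
\]

Bad reduction means $p\mid4A^3+27B^2$. This has probability $O(1/p)$, and it forces $|a_p|\le1$. Averaging the identities
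\[
a_{p^2}=a_p^2-\chi_p\,p,\qquad a_{p^4}=a_p^4-3\chi_p\,pa_p^2+\chi_p\,p^2
\]
now gives $\ell_{p,2}=O(1)$ and $\ell_{p,4}=(2-3+1)p^2+O(p)=O(p)$. Finally, $h_2-a_{p^2}$ is zero for good reduction and $O(p)$ for bad reduction, so $\hat\ell_{p,2}=\ell_{p,2}+O(1)=O(1)$.
\end{proof}

\end{document}
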